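\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\title{A Short Proof of the Rule of Signs for Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jagannath and Tobasco showed that the minimizer of the Crisanti--Sommers functional
lies in a finite parameter family determined by the sign of $(1/\sqrt{\xi''})''$,
where $\xi$ is the mixture. We give a short, self-contained proof of their theorem
for all mixtures, temperatures and external fields. The main step is to show that
the coincidence set of the dual problem has no gap where $1/\sqrt{\xi''}$ is concave.
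We reduce this to the fact that a concave function which is non-negative at the ends
of an interval is non-negative inside it. The duality itself follows from one identity
for the duality gap. The argument also shows that there are no more gaps than intervals
on which $1/\sqrt{\xi''}$ is strictly convex.
\end{abstract}

\maketitle

\section{Introduction}

The free energy of a mean field spin glass is given by a minimization problem over
probability measures, and the shape of the minimizer records the phase of the system.
For spherical models, a theorem of Jagannath and Tobasco \cite{JT18} restricts this
shape to a finite parameter family that can be read off from the Hamiltonian. The
purpose of this note is to give a simpler proof of that theorem.

Fix $h\geq0$ and a non-zero power series $\xi(t)=\sum_{p\geq2}c_pt^p$ with $c_p\geq0$
and radius of convergence greater than one. The inverse temperature is absorbed into
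the coefficients. To each $\mu\in\Pr([0,1])$ associate the concave function
\[
\phi_\mu(s)=\int_s^1\mu([0,r])\,dr=\int\big(1-\max\{s,t\}\big)\,d\mu(t).
\]
It satisfies $\phi_\mu''=-\mu$ on $(0,1)$ in the sense of distributions, and
$0<\phi_\mu(s)\leq1-s$ on $[0,1)$ unless $\mu=\delta_1$. The \emph{Crisanti--Sommers
functional} is
\[
P(\mu)=\frac12\left(\int_0^1\xi''\phi_\mu\,ds
+\int_0^1\Big(\frac1{\phi_\mu}-\frac1{1-s}\Big)ds+h^2\phi_\mu(0)\right),
\]
with $P(\delta_1)=\infty$. Its minimum is the limiting free energy of the spherical
mixed $p$-spin glass with mixture $\xi$ and external field $h$. This was predicted in
\cite{CS92} and proved in \cite{Tal06,Chen13}. One speaks of $k$-step Replica Symmetry
Breaking ($k$RSB) when the minimizer consists of $k+1$ atoms, and of full RSB when it
has an absolutely continuous part.

The type of RSB is governed by the function $1/\sqrt{\xi''}$. Talagrand
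\cite[Proposition 2.2]{Tal06} allowed at most two atoms when this function is convex
on the whole interval. Chen and Panchenko \cite[Proposition 2]{CP17} identified the
minimizer when it is concave on the whole interval and $h=0$. Jagannath and Tobasco
treated every mixture, first at zero temperature \cite{JT17} and then at positive
temperature \cite{JT18}. They introduced a dual obstacle problem and proved a
\emph{rule of signs} for the set where its solution touches the obstacle. Later works
such as \cite{HS23,Sub21} quote their result, and we know of no other proof of it.

The heart of the proof in \cite{JT18} is the concave case of the rule. There one
splices the obstacle into the dual optimizer, differentiates the dual functional along
the segment leading to this competitor, and integrates by parts twice, with a separate
expansion at the origin. Uniqueness of the optimizer then finishes the argument. We
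need none of these steps. On a gap of the coincidence set the minimizer has no mass,
so $\phi_\mu$ is affine. Hence $1/\sqrt{\xi''}-\phi_\mu$ is concave there, and a look
at its two endpoint values rules the gap out.

We also shorten the proof of the duality. A single identity replaces the min-max
argument. By minimizing over measures on a fixed interval $[0,q]$, we avoid both lower
semi-continuity and the separate proof that the support of the minimizer stays away
from $1$. No result from the spin glass literature is used in the proofs below.

\subsection{Duality}

Following \cite{JT18}, let $\Lambda$ be the set of convex functions
$\eta\in C^1([0,1))$ such that $\eta'$ is locally Lipschitz, $\eta'(0)=-h^2$ and
$\eta\geq\xi$. For $\eta\in\Lambda$ put
\[
D(\eta)=\frac12\left(\xi(1)+h^2-\eta(0)
-\int_0^1\Big(\frac1{1-s}+(1-s)\eta''-2\sqrt{\eta''}\Big)ds\right).
\]
The integrand is a square, so $D(\eta)\in[-\infty,\infty)$. The \emph{coincidence set}
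of $\eta$ is $\{\eta=\xi\}=\{s\in[0,1):\eta(s)=\xi(s)\}$.

\begin{thm}[Duality, \cite{JT18}]\label{thm:duality}
The functional $P$ has a unique minimizer in $\Pr([0,1])$, the functional $D$ has a
unique maximizer in $\Lambda$, and $\min P=\max D$. These optimizers form the only
pair $(\mu,\eta)\in\Pr([0,1])\times\Lambda$ for which
\begin{equation}\label{eq:opt}
\mu(\{\eta=\xi\})=1\qquad\text{and}\qquad\eta''\phi_\mu^2=1\quad\text{a.e.}
\end{equation}
\end{thm}

For the rest of the introduction, $(\mu,\eta)$ is the optimal pair, and we write
\[
g=\eta-\xi,\qquad K=\{\eta=\xi\}.
\]
We will need the following consequences of \eqref{eq:opt}, which are also noted in
\cite{JT18}.

\begin{prop}\label{prop:contact}
The function $g$ belongs to $C^2([0,1))$ and the set $K$ is compact. At every point
of $K$ we have $g'=0$ and $g''\geq0$.
\end{prop}

\begin{proof}
By \eqref{eq:opt}, $\eta''=\phi_\mu^{-2}$. This function is continuous on $[0,1)$, and
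it is at least $(1-s)^{-2}$. So $g$ is $C^2$ and tends to infinity at $1$, which makes
$K$ compact. The points of $K$ minimize $g$, and this gives the last assertion at
interior points. If $0\in K$, then $0\leq g'(0)=-h^2$. Thus $g'(0)=0$, and therefore
$g''(0)\geq0$.
\end{proof}

\subsection{A finite dimensional reduction of RSB}

Since $\xi''>0$ on $(0,1)$, we may define there
\begin{equation}\label{eq:d}
\dd=\Big(\frac1{\sqrt{\xi''}}\Big)''=\frac{3(\xi''')^2-2\xi''\xi''''}{4(\xi'')^{5/2}}.
\end{equation}
The main theorem is the following.

\begin{thm}[Rule of Signs, \cite{JT18}]\label{thm:signs}
Let $0\leq a<b<1$.
\begin{enumerate}
\item If $\dd>0$ on $(a,b)$, then $K\cap[a,b]$ has at most two points.
\item If $\dd\leq0$ on $(a,b)$ and $a,b\in K$, then $[a,b]\subset K$.
\end{enumerate}
\end{thm}

\begin{rem}
The argument for (1) was already short, and we repeat the one in \cite{JT18}, which
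goes back to \cite[Proposition 2.2]{Tal06}. That argument compares $\phi_\mu$ with
$1/\sqrt{\xi''}$. Our observation is that the same comparison, made on a single gap,
proves (2). Working on an interval where the distribution function of the minimizer
is constant is a familiar way to exclude gaps; see \cite{Lop26,HBChen26} for recent
and much harder instances in the Sherrington--Kirkpatrick model.
\end{rem}

The numerator in \eqref{eq:d} is analytic near $[0,1]$, so it either vanishes
identically or has finitely many zeros in $[0,1]$. The subsets $\{\dd>0\}$ and
$\{\dd\leq0\}$ of $(0,1)$ thus have finitely many components. Denote the closures of
these components by $I_1,\dots,I_{N_p}$ and $J_1,\dots,J_{N_n}$ respectively. Together
they cover $[0,1]$.

\begin{cor}[\cite{JT18}]\label{cor:reduction}
There are points $q_{i1},q_{i2}\in I_i$ and $r_{j1}\leq r_{j2}$ in $J_j$, and
non-negative weights, such that
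\[
\mu=\sum_{i=1}^{N_p}\big(m_{i1}\delta_{q_{i1}}+m_{i2}\delta_{q_{i2}}\big)
+\sum_{j=1}^{N_n}\big(n_{j1}\delta_{r_{j1}}+n_{j2}\delta_{r_{j2}}
-\dd\,\mathbf 1_{(r_{j1},r_{j2})}\,ds\big).
\]
\end{cor}

\begin{proof}
The measure $\mu$ is carried by the compact set $K\subset[0,1)$. By
Theorem~\ref{thm:signs}, each $K\cap I_i$ has at most two points, and each $K\cap J_j$
is empty or a closed interval $[r_{j1},r_{j2}]$. In the interior of such an interval
$\eta=\xi$, so $\phi_\mu=1/\sqrt{\xi''}$ and $\mu=-\phi_\mu''=-\dd\,ds$. The remaining
mass sits on the finitely many points just found. Terms that are not needed are given
weight zero, with $r_{j1}=r_{j2}$ if $K\cap J_j$ is empty.
\end{proof}

\subsection{A remark on the number of gaps}

Theorem~\ref{thm:signs} bounds the number of components of $K$ by $2N_p+N_n$. Our
proof gives a better count with little extra work.

\begin{prop}\label{prop:count}
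The set $K$ is a union of at most $N_p+1$ disjoint closed intervals, which may be
single points.
\end{prop}

Suppose that $\dd\not\equiv0$. Then any non-degenerate interval in $K$ carries a
non-zero density, so $k$RSB is possible only for $k\leq N_p$. We have not found this
count in the literature. A different bound, at zero temperature and in terms of the
number of monomials in $\xi$, is due to Zhou \cite{Zhou23}.

\section{Proof of duality}

Here we prove Theorem~\ref{thm:duality}. We extend each $\eta\in\Lambda$ to $t=1$ by
its limit, which exists by convexity and may be infinite. For every
$\mu\in\Pr([0,1])$,
\begin{equation}\label{eq:kernel}
1-s-\phi_\mu(s)=\int(t-s)_+\,d\mu(t).
\end{equation}
Taylor's formula and Tonelli's theorem therefore give, for $f=\xi$ or $f\in\Lambda$,
\begin{equation}\label{eq:taylor}
\int_0^1f''(s)\big(1-s-\phi_\mu(s)\big)\,ds=\int\big(f(t)-f(0)-tf'(0)\big)\,d\mu(t).
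\end{equation}
Take $f=\xi$, and use $\int_0^1(1-s)\xi''\,ds=\xi(1)$ and
$\phi_\mu(0)=1-\int t\,d\mu$. This yields
\begin{equation}\label{eq:P}
2P(\mu)=\xi(1)+h^2-\int\big(\xi(t)+h^2t\big)\,d\mu(t)
+\int_0^1\Big(\frac1{\phi_\mu}-\frac1{1-s}\Big)ds.
\end{equation}

The first lemma computes the duality gap. It is the arithmetic-geometric mean
inequality used in \cite{JT18}, with the remainder kept.

\begin{lem}\label{lem:gap}
For every $\mu\neq\delta_1$ and $\eta\in\Lambda$,
\begin{equation}\label{eq:gap}
2P(\mu)-2D(\eta)=\int_0^1\frac{\big(1-\phi_\mu\sqrt{\eta''}\big)^2}{\phi_\mu}\,ds
+\int(\eta-\xi)\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
Almost everywhere on $[0,1)$,
\[
\Big(\frac1{\phi_\mu}-\frac1{1-s}\Big)+\Big(\frac1{1-s}+(1-s)\eta''-2\sqrt{\eta''}\Big)
=\frac{\big(1-\phi_\mu\sqrt{\eta''}\big)^2}{\phi_\mu}+\eta''\,(1-s-\phi_\mu).
\]
All four terms are non-negative, so they may be integrated separately, with values in
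$[0,\infty]$. The two on the left are the integrands in \eqref{eq:P} and in $D$. By
\eqref{eq:taylor}, the last one integrates to $\int(\eta(t)-\eta(0)+h^2t)\,d\mu(t)$.
Adding the finite quantity $\eta(0)-\int(\xi(t)+h^2t)\,d\mu(t)$ to both sides gives
\eqref{eq:gap}.
\end{proof}

The second lemma produces a pair for which the gap vanishes. Its proof uses the usual
first variation, as in \cite[Proposition 2.1]{Tal06}.

\begin{lem}\label{lem:exist}
Some pair $(\mu,\eta)\in\Pr([0,1])\times\Lambda$ satisfies \eqref{eq:opt}.
\end{lem}

\begin{proof}
Choose $q\in(0,1)$ with $q/(1-q)\geq\xi'(1)+h^2$. If $\nu\in\Pr([0,q])$, then
$\phi_\nu\geq1-q$ on $[0,q]$ and $\phi_\nu=1-s$ on $[q,1]$. By bounded convergence,
$P$ is continuous on the weakly compact set $\Pr([0,q])$. Let $\mu$ minimize $P$ over
this set, and put
\[
G(t)=\int_0^t\frac{t-s}{\phi_\mu(s)^2}\,ds-\xi(t)-h^2t,\qquad0\leq t<1.
\]
For $t\in[0,q]$, differentiating \eqref{eq:P} with the help of \eqref{eq:kernel} gives
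\[
0\leq\frac{d}{d\epsilon}\Big|_{\epsilon=0^+}2P\big((1-\epsilon)\mu+\epsilon\delta_t\big)
=G(t)-\int G\,d\mu.
\]
For $t\in[q,1)$, the bound $\phi_\mu\leq1-s$ gives
$G'(t)\geq t/(1-t)-\xi'(1)-h^2\geq0$. Hence $G\geq\int G\,d\mu$ on all of $[0,1)$.

Now set $\eta=\xi+G-\int G\,d\mu$. Then $\eta''=\phi_\mu^{-2}$, $\eta'(0)=-h^2$ and
$\eta\geq\xi$, so $\eta\in\Lambda$. Since $\int(\eta-\xi)\,d\mu=0$, the measure $\mu$
is carried by $\{\eta=\xi\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Both terms on the right of \eqref{eq:gap} are non-negative, and both vanish under
\eqref{eq:opt}. Thus $P\geq D$ always, and any pair satisfying \eqref{eq:opt} consists
of a minimizer and a maximizer with equal values. Lemma~\ref{lem:exist} provides such
a pair $(\mu,\eta)$.

It remains to prove uniqueness. If $\nu$ also minimizes $P$, then \eqref{eq:gap}
vanishes for $(\nu,\eta)$. So $\phi_\nu=1/\sqrt{\eta''}=\phi_\mu$, and $\nu=\mu$. If
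$\zeta$ also maximizes $D$, then \eqref{eq:gap} vanishes for $(\mu,\zeta)$. So
$\zeta''=\eta''$ a.e., and $\zeta-\eta$ is constant because $\zeta'(0)=\eta'(0)$. The
constant is zero, since $\zeta=\xi=\eta$ holds $\mu$-a.e.
\end{proof}

\section{Proof of the rule of signs}

Let $(\mu,\eta)$ be the optimal pair, with $g$ and $K$ as before, and define
\[
u=\frac1{\sqrt{\xi''}}-\phi_\mu.
\]
This is a continuous map from $[0,1)$ to $(-\infty,\infty]$, finite on $(0,1)$. Since
$g''=\phi_\mu^{-2}-\xi''$, \emph{the functions $u$ and $g''$ have the same sign at
every point}. In particular, $u\geq0$ on $K$ by Proposition~\ref{prop:contact}.

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
(1) Suppose that $t_1<t_2<t_3$ lie in $K\cap[a,b]$. As $g'$ vanishes at these points,
Rolle's theorem gives a zero of $u$ in $(t_1,t_2)$ and another in $(t_2,t_3)$. But $u$
is strictly convex on $(a,b)$, because $\dd>0$ and $\phi_\mu$ is concave. Hence
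$u(t_2)<0$, which is impossible on $K$.

(2) Suppose that $(a,b)\setminus K$ has a component $(c,d)$, so that $c,d\in K$. It
carries no mass, so $\phi_\mu$ is affine on it and $u''=\dd\leq0$ there. Being concave
on $(c,d)$ and non-negative at both ends, $u$ is non-negative on $(c,d)$. Thus $g$ is
convex on $[c,d]$. As $g(c)=g(d)=0$, this forces $g\leq0$ on $(c,d)$, whereas $g>0$
off $K$.
\end{proof}

This completes the proof of the main theorem. We finish with the count of gaps.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Call a component $(c,d)$ of $[\min K,\max K]\setminus K$ a gap. We must show that
there are at most $N_p$ gaps. As above, $g$ is not convex on a gap, so the gap contains
a component $(y,z)$ of $\{u<0\}$, with $u(y)=u(z)=0$. On $(y,z)$ the function $u$ is
not concave, and $u''=\dd$. So every gap contains a point $x$ with $u(x)<0$ and
$\dd(x)>0$.

Let $x<x'$ be such points in two different gaps. If they lay in the same component of
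$\{\dd>0\}$, then $u$ would be convex on $[x,x']$, and hence negative there. This
cannot happen, since $[x,x']$ meets $K$. Different gaps therefore give different
components of $\{\dd>0\}$.
\end{proof}

\begin{rem}
The functional $D$ plays no part in this section, which rests only on the relations
\eqref{eq:opt} and the definition of $\Lambda$. Nor do the proofs of
Theorems~\ref{thm:duality} and~\ref{thm:signs} use analyticity. They apply to any
$\xi\in C^2([0,1])$ with $\xi(0)=\xi'(0)=0$ and $\xi''>0$ on $(0,1)$, if the two
hypotheses on $\dd$ are read as strict convexity and as concavity of $1/\sqrt{\xi''}$.
\end{rem}

\end{document}
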